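\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,hyperref,geometry}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pc}{\mathrm{Pc}}

\title[Induced Minors and Universal Families]{Induced Minors of Graphs and Universal Families of Right-angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of graphs is called {\em universal} if each right-angled Artin group
embeds into the right-angled Artin group on the complement of some member.
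We prove that a family is universal if and only if every tree is an induced
minor of one of its members. In particular the family of paths is not universal,
which answers a question of Lee and Lee. We also exhibit a right-angled Artin
group on 30 generators that is not a subgroup of any diagram group. This
answers a question of Genevois.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are simplicial, and they are finite unless the contrary is stated.
The right-angled Artin group $A(\Gamma)$ has a generator for each vertex of
$\Gamma$ and a commutation relation for each edge. It will be more convenient
to work with the group of the complement graph,
\[
G(\Gamma)=A(\overline\Gamma)=\langle\, v\in V(\Gamma)\;|\;[u,v]=1
\textrm{ whenever }\{u,v\}\notin E(\Gamma)\,\rangle .
\]
We identify a set of vertices with the subgraph that it induces, and connected
sets are understood to be nonempty. Two sets {\em touch} if they intersect or
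are joined by an edge. A {\em model} of a graph $H$ in $\Gamma$ is a family
$(W_h)_{h\in V(H)}$ of disjoint connected subsets of $V(\Gamma)$, called
{\em branch sets}, such that $W_h$ and $W_{h'}$ touch, for $h\ne h'$, exactly
when $h$ and $h'$ are adjacent. If there is such a model, $H$ is an
{\em induced minor} of $\Gamma$. In this language, the co-contraction theorem
of Kim~\cite{kim2008} says that $G(H)$ embeds into $G(\Gamma)$ for every
induced minor $H$ of $\Gamma$.

Following~\cite{LL2018}, we call a family $\FF$ of graphs {\em universal} if
for every graph $\Lambda$ there is $\Gamma\in\FF$ such that $G(\Lambda)$ embeds
into $G(\Gamma)$. Let $P_n$, $C_n$ and $K_n$ be the path, the cycle and the
complete graph on $n$ vertices. Let $T_{p_1,\ldots,p_r}$ be the tree made of $r$
paths, the {\em legs}, of lengths $p_1,\ldots,p_r$ issuing from a common center.
The following results show that rather thin graphs can carry many subgroups.
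\begin{itemize}
\item
The family of trees is universal~\cite{KK2015,LL2016}. By co-contraction, so is
the family of trees of maximum degree at most 3~\cite{katayama2017}.
\item
$G(C_5)$ embeds into $G(P_8)$~\cite{CDK2013}, and more generally $G(C_m)$ embeds
into $G(P_{2m-2})$ for $m\ge3$~\cite{LL2016}.
\item
$G(T_{2,2,2})$ embeds into $G(P_{22})$, although the complement of $T_{2,2,2}$
is not an induced subgraph of the extension graph of any
$\overline{P_n}$~\cite{LL2018}. So absence from the extension graph
of~\cite{KK2013} does not rule out an embedding, even for these targets.
\item
For odd $n\ge5$ the group $A(C_n)$ is not a diagram group~\cite{GS1999}, but it
is a subgroup of one~\cite{genevois2018}.
\end{itemize}

For recent work on embeddings of right-angled Artin groups and on obstructions
to them, see~\cite{AGH2026,OP2026}. The results listed above led Lee and
Lee~\cite[Section 1.5]{LL2018} and Genevois~\cite[Section 6]{genevois2025},
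respectively, to the next two questions.

\begin{question}\label{que:paths}
Is there a universal family smaller than that of the trees of maximum degree at
most 3? In particular, is the family of paths universal?
\end{question}

\begin{question}\label{que:diagram}
Is every right-angled Artin group a subgroup of a diagram group?
\end{question}

We answer both questions. Let $B_k$ denote the complete rooted binary tree of
height $k$, so that $B_0$ is a single vertex. Our main result is a partial
converse to the co-contraction theorem.

\begin{theoremA}
Suppose that $G(\Lambda)$ embeds into $G(\Gamma)$, and let $k\ge1$. If $B_{12k}$
is an induced minor of $\Lambda$, then $B_k$ is an induced minor of $\Gamma$.
Consequently, a family of graphs is universal if and only if every tree is an
induced minor of one of its members.
\end{theoremA}

Thus paths and cycles are not universal, and up to taking induced minors the
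trees form the smallest universal family. The same method gives small explicit
examples. Recall that a {\em comparability graph} is a graph in which two
vertices are adjacent exactly when they are comparable in some fixed partial
order; $\overline{P_n}$ is an example.

\begin{theoremB}
\begin{enumerate}
\item
Neither $G(T_{2,2,2,2,2,2,2})$ nor $G(T_{8,8,8,8})$ embeds into $A(\Delta)$ for
any comparability graph $\Delta$. In particular, neither embeds into any
$G(P_n)$.
\item
$G(T_{4,4,4,4,4,4,4,1})$ does not embed into any diagram group.
\end{enumerate}
\end{theoremB}

Lee and Lee also conjectured that $G(T_{p,q,r})$ embeds into no $G(P_n)$ when
$p,q,r$ are large. Theorem B (1) proves this with four legs in place of three.
We do not settle the case of three legs.

The idea comes from~\cite{kim2008}, where a word that involves all the vertices
of a connected set is made to play the role of a single vertex. There the sets
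are disjoint, and the outcome is an injective map. Here we contract sets that
overlap, and we do so repeatedly in order to produce an element of a kernel.
The paper is arranged as follows.

Section~\ref{sec:prelim} collects facts on centralizers, parabolic subgroups and
contraction words.

In Section~\ref{sec:overlap}, we study maps that send each generator to a
product of commuting generators. Contracting along the lines of the Fano plane,
we show that a free group of rank 7 never injects in this way when the target
graph has maximum degree at most 2.

In Section~\ref{sec:minors}, we deduce that an embedding forces the target
graph to branch, and we prove Theorem A.

In Section~\ref{sec:diagram}, we examine the first level of branching more
closely and prove Theorem B.

\section{Preliminaries on Right-angled Artin Groups}\label{sec:prelim}

Let $\Gamma$ be a graph and $S\subseteq V(\Gamma)$. The subgroup generated by $S$
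is $G(S)$, and killing the other generators gives a retraction
$\rho_S:G(\Gamma)\to G(S)$. If $S$ and $S'$ do not touch, then
$G(S\cup S')=G(S)\times G(S')$. We write $S^\perp$ for the set of vertices that
do not touch $S$.

A {\em cancellation} of a vertex $v$ in a word is a subword
$v^{\pm1}wv^{\mp1}$ such that no neighbor of $v$ occurs in $w$. A word is
{\em reduced}, that is, of minimal length for the element that it represents,
if and only if it has no cancellation. The {\em support} of an element is the
set of vertices occurring in a reduced word for it. A word, or the element it
represents, is {\em cyclically reduced} if all positive powers of the word are
reduced. Each element is conjugate to a cyclically reduced one, and conjugate
cyclically reduced elements have the same support. See~\cite{servatius1989} for
these facts.

An element is {\em pure} if it is conjugate to a cyclically reduced element with
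connected support. Suppose $g$ is cyclically reduced and its support $S$ has the
components $S_1,\ldots,S_k$. Then $g=g_1\cdots g_k$ with $g_i\in G(S_i)$, and
the $g_i$ are the {\em pure factors} of $g$. The pure factors of an arbitrary
element are obtained by conjugating.

\begin{theorem}[\cite{servatius1989}]\label{thm:centralizer}
In the above notation, there are $r_i\in G(S_i)$ such that $g_i$ is a power of
$r_i$ and the centralizer of $g$ is
$\langle r_1\rangle\times\cdots\times\langle r_k\rangle\times G(S^\perp)$.
\end{theorem}

\begin{lemma}\label{lem:pure}
\begin{enumerate}
\item
If $g$ and $h$ commute, then each pure factor of $g$ commutes with each pure
factor of $h$.
\item
If $S$ and $S'$ do not touch, then a pure element of $G(\Gamma)$ that lies in
$G(S\cup S')$ lies in $G(S)$ or in $G(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:centralizer}, whatever commutes with an element commutes
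with its pure factors. Apply this to $g$, and then to $h$.

(2) An element of $G(S)\times G(S')$ with two nontrivial coordinates is
conjugate to a cyclically reduced element whose support meets both $S$ and $S'$
and is contained in their union. Such a support is not connected.
\end{proof}

A {\em parabolic subgroup of type $S$} is a conjugate of $G(S)$. Passing to the
abelianization shows that the type is well defined, and that an inclusion of
parabolic subgroups implies the inclusion of their types.

\begin{theorem}[\cite{DKR2007}, \cite{AM2015}]\label{thm:parabolic}
Each subset $Z$ of $G(\Gamma)$ lies in a parabolic subgroup $\Pc(Z)$ which is
contained in every other parabolic subgroup containing $Z$.
\end{theorem}

Let $W\subseteq V(\Gamma)$ be connected. A reduced word in $G(W)$ is a
{\em contraction word} of $W$ if, for all $a,b\in W$, some subsequence of its
letters spells a path from $a$ to $b$ when the signs are ignored. The element
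that it represents is a {\em contraction element} of $W$. For instance, if $g$ is
cyclically reduced with support $W$, then $g^{|W|}$ is a contraction element.

\begin{theorem}[{\cite[Section 5]{kim2008}}]\label{thm:kim}
Let $(W_h)$ be a model of $H$ in $\Gamma$, and let $g_h$ be a contraction element
of $W_h$ for each $h\in V(H)$. Then $h\mapsto g_h$ defines an injective
homomorphism $G(H)\to G(\Gamma)$.
\end{theorem}

The next lemma, which is standard, gives us much freedom in choosing the words.

\begin{lemma}\label{lem:normal}
Let $\Lambda$ be a connected graph.
\begin{enumerate}
\item
Each nontrivial normal subgroup of $G(\Lambda)$ contains a cyclically reduced
element with support $V(\Lambda)$, and hence a contraction element of
$V(\Lambda)$.
\item
Finitely many nontrivial normal subgroups of $G(\Lambda)$ have a nontrivial
intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a nonempty cyclically reduced word $g$ in the given subgroup $N$ whose
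support $S$ is maximal. If $S\ne V(\Lambda)$, take a vertex $t\notin S$ with a
neighbor in $S$, and consider the word $(gtgt^{-1})^m$ for $m\ge1$. It has no
cancellation of $t$, since a copy of $g$ lies between any two occurrences of
$t$. It has no cancellation of a vertex of $S$, since erasing the letters
$t^{\pm1}$ would leave a cancellation in $g^{2m}$. So $gtgt^{-1}\in N$ is
cyclically reduced with support $S\cup\{t\}$, a contradiction.

(2) It is enough to treat two subgroups $N_1,N_2$. Take $g_i\in N_i$ cyclically
reduced with support $V(\Lambda)$. The commutator $[g_1,g_2]$ lies in
$N_1\cap N_2$. If it is trivial, then by Theorem~\ref{thm:centralizer} the
elements $g_1$ and $g_2$ lie in one infinite cyclic group. They then have a
common nontrivial power, which lies in $N_1\cap N_2$.
\end{proof}

\section{Contraction along Overlapping Sets}\label{sec:overlap}

A {\em map of graphs} $\pi:X\to\Lambda$ is a map of vertex sets that takes
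adjacent vertices to adjacent vertices. It induces a homomorphism
\[
\pi^*:G(\Lambda)\to G(X),\qquad \pi^*(v)=\prod_{x\in\pi^{-1}(v)}x .
\]
The factors commute, and an empty product is $1$. Such homomorphisms were used
to construct embeddings in~\cite{CW2004,KK2015,LL2016}.

Let $S\subseteq V(\Lambda)$, and let $C$ be a component of $\pi^{-1}(S)$. The
restriction $C\to S$ of $\pi$ induces $\pi_C^*:G(S)\to G(C)$. Since different
components do not touch, we have
\begin{equation}\label{eq:components}
\pi^*(g)=\prod_C\pi_C^*(g)\qquad\textrm{for }g\in G(S),
\end{equation}
where $C$ runs over the components of $\pi^{-1}(S)$. We call $C$ {\em faithful}
if $\pi_C^*$ is injective. Note that $\pi(C)=S$ for a faithful component $C$.

\begin{lemma}\label{lem:faithful}
If $S$ is connected and $\pi^*$ is injective on $G(S)$, then $\pi^{-1}(S)$ has a
faithful component.
\end{lemma}

\begin{proof}
This follows from \eqref{eq:components} and Lemma~\ref{lem:normal} (2).
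\end{proof}

\begin{definition}\label{def:contraction}
Let $\pi:X\to\Lambda$ be a map of graphs, and let $S_1,\ldots,S_n$ be subsets of
$V(\Lambda)$, not necessarily disjoint. For each $i$, let $\CC_i$ be a set of
components of $\pi^{-1}(S_i)$. The {\em contraction of $X$ along
$(\CC_1,\ldots,\CC_n)$} is the graph $Y$ whose vertices are the pairs $(i,C)$
with $C\in\CC_i$, two distinct pairs $(i,C)$ and $(i',C')$ being adjacent when
$C$ and $C'$ touch.
\end{definition}

Adjacent pairs have different first coordinates. So $(i,C)\mapsto i$ is a map of
graphs $c:Y\to K_n$. The group $G(K_n)$ is free of rank $n$, and we denote its
generators by $x_1,\ldots,x_n$.

\begin{lemma}\label{lem:factor}
In the setting of Definition~\ref{def:contraction}, let $u_i\in G(S_i)$ satisfy
$\pi_C^*(u_i)=1$ for every component $C$ of $\pi^{-1}(S_i)$ that is not in
$\CC_i$. Define $u:G(K_n)\to G(\Lambda)$ by $u(x_i)=u_i$. If $u$ and $\pi^*$ are
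injective, then so is $c^*:G(K_n)\to G(Y)$.
\end{lemma}

\begin{proof}
Sets that do not touch generate commuting subgroups. Hence
$(i,C)\mapsto\pi_C^*(u_i)$ defines a homomorphism $\psi:G(Y)\to G(X)$. By
\eqref{eq:components}, we have $\pi^*\circ u=\psi\circ c^*$.
\end{proof}

We say that $g\in G(S)$ is {\em Brunnian on $S$} if $g\ne1$ and
$\rho_{S\setminus\{v\}}(g)=1$ for each $v\in S$. In that case, any homomorphism
that kills a vertex of $S$ kills $g$.

\begin{lemma}\label{lem:basis}
Let $S_1,\ldots,S_n$ be subsets of $V(\Lambda)$, none contained in another, and
let $u_i$ be Brunnian on $S_i$. If $u_1,\ldots,u_n$ lie in a free subgroup of
$G(\Lambda)$, then they freely generate a free group.
\end{lemma}

\begin{proof}
The retraction $\rho_{S_i}$ fixes $u_i$, which has infinite order, and it kills
$u_j$ for $j\ne i$. So the free group $\langle u_1,\ldots,u_n\rangle$ maps onto
$\Z^n$, and its rank is $n$. Any $n$ generators of a free group of rank $n$ form
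a basis.
\end{proof}

The whole paper rests on the following lemma.

\begin{lemma}\label{lem:fano}
Let $X$ be a graph of maximum degree at most 2, and let $\pi:X\to K_7$ be a map
of graphs. Then $\pi^*$ is not injective.
\end{lemma}

\begin{proof}
We use induction on $|V(X)|$. The assertion is clear if $X$ is empty, so assume
that it is not.

Regard the vertices of $K_7$ as the points of the Fano plane, and let
$L_1,\ldots,L_7$ be its lines. Each line has three points, and any two points
lie on exactly one line. For $L_i=\{a,b,d\}$, put $u_i=[[a,b],d]$. This element
is Brunnian on $L_i$. By Lemma~\ref{lem:basis}, the endomorphism
$u:x_i\mapsto u_i$ of the free group $G(K_7)$ is injective.

Let $\CC_i$ consist of the components $D$ of $\pi^{-1}(L_i)$ with $\pi(D)=L_i$.
For every other component $C$ we have $\pi_C^*(u_i)=1$. Let $Y$ be the
contraction of $X$ along $(\CC_1,\ldots,\CC_7)$. By Lemma~\ref{lem:factor} and
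the inductive hypothesis, it suffices to show that $Y$ has fewer vertices than
$X$ and has maximum degree at most 2.

Since $D$ determines $i$, we write $D$ for the vertex $(i,D)$ of $Y$. Each such
$D$ is a connected subgraph of $X$ with at least three vertices, and so with at
least two edges. The images of the two ends of an edge of $X$ lie on only one
line. Therefore
\begin{equation}\label{eq:edge}
\textrm{each edge of $X$ belongs to at most one $D\in V(Y)$.}
\end{equation}
It follows that $|V(Y)|\le |E(X)|/2\le|V(X)|/2$.

Now fix $D\in V(Y)$. Say that an edge of $X$ {\em leaves} $D$ if exactly one of
its ends is in $D$. As $D$ is connected and the degrees in $X$ are at most 2, at
most two edges leave $D$. Let $D'$ be a neighbor of $D$ in $Y$.

We first find an edge $e=\{y,z\}$ leaving $D$ with $y\in D$ and $z\in D'$. If
$D\cap D'=\varnothing$, take an edge joining $D$ to $D'$. Otherwise take an edge
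of $D'$ at a vertex $y\in D\cap D'$; it leaves $D$ by \eqref{eq:edge}.

Next, $D'$ contains an edge at $z$ other than $e$. Indeed, suppose that $e$ is
the only edge of $D'$ at $z$. Since $D'$ is connected and has at least two
edges, it contains a second edge at $y$. But $y$ has degree at most 2 and lies
on an edge of $D$, so this second edge belongs to $D$. This contradicts
\eqref{eq:edge}.

There is at most one edge of $X$ at $z$ other than $e$. Hence $e$ determines
$D'$ by \eqref{eq:edge}, and $D$ has at most two neighbors in $Y$.
\end{proof}

\begin{remark}
The lemma is false with $K_3$ in place of $K_7$. The embedding of $G(C_3)$ into
$G(P_4)$ in~\cite{LL2016} is induced by a map of graphs.
\end{remark}

We will apply Lemma~\ref{lem:fano} in the following form.

\begin{lemma}\label{lem:seven}
Let $\pi:X\to\Lambda$ be a map of graphs with $\pi^*$ injective. Let
$S_1,\ldots,S_7$ be connected subsets of $V(\Lambda)$ that have a vertex in
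common, none contained in another. Let $\CC_i$ be the set of faithful components
of $\pi^{-1}(S_i)$. Then the contraction $Y$ of $X$ along
$(\CC_1,\ldots,\CC_7)$ has a vertex of degree at least 3.
\end{lemma}

\begin{proof}
Consider the kernels in $G(S_i)$ of the maps $\pi_C^*$, for the components
$C\notin\CC_i$ of $\pi^{-1}(S_i)$, and of the maps $\rho_{S_i\setminus\{v\}}$, for
$v\in S_i$. These are finitely many nontrivial normal subgroups of $G(S_i)$. By
Lemma~\ref{lem:normal} (2), some $u_i\ne1$ lies in all of them. In particular
$u_i$ is Brunnian on $S_i$.

Let $o$ be a common vertex of the sets $S_i$, and put
$\Lambda'=\Lambda\setminus\{o\}$. All the $u_i$ lie in the kernel $N$ of
$\rho_{\Lambda'}$. The group $G(\Lambda)$ is an HNN extension of $G(\Lambda')$
with stable letter $o$, and $N$ meets each conjugate of $G(\Lambda')$ trivially.
So $N$ acts freely on the Bass--Serre tree and is a free group. By
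Lemma~\ref{lem:basis}, the map $x_i\mapsto u_i$ is injective on $G(K_7)$. Then
$c^*:G(K_7)\to G(Y)$ is injective by Lemma~\ref{lem:factor}, and the conclusion
follows from Lemma~\ref{lem:fano}.
\end{proof}

\section{Induced Minors and Right-angled Artin Groups}\label{sec:minors}

We first prove a version of Theorem A for homomorphisms of the form $\pi^*$. Let
$M_k$ be the rooted tree of height $k$ in which every vertex of depth less than
$k$ has seven children. The induction below follows the familiar pattern by
which three branches raise the pathwidth of a tree~\cite{EST1994}.

\begin{lemma}\label{lem:binary}
Let $X$ be connected, let $\pi:X\to M_k$ be a map of graphs with $\pi^*$
injective, and let $o$ be the root of $M_k$. For each $x\in\pi^{-1}(o)$, there
is a model of $B_k$ in $X$ such that the branch set of the root contains $x$ and
all other branch sets are disjoint from $\pi^{-1}(o)$.
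\end{lemma}

\begin{proof}
For $k=0$, take $\{x\}$. Let $k\ge1$. Denote the children of $o$ by
$o_1,\ldots,o_7$, and let $U_i\cong M_{k-1}$ be the subtree formed by $o_i$ and
its descendants. Apply Lemma~\ref{lem:seven} to the sets $S_i=U_i\cup\{o\}$. We
obtain four distinct pairs $(i_j,D_j)$, $0\le j\le3$, where $D_j$ is a faithful
component of $\pi^{-1}(S_{i_j})$ and $D_0$ touches $D_1$, $D_2$ and $D_3$.

{\em Step 1. Three faithful components attached to one connected set.}

Let $j\in\{1,2,3\}$. By Lemma~\ref{lem:faithful} applied to the map
$D_j\to S_{i_j}$, the set $D_j$ contains a faithful component $C_j$ of
$\pi^{-1}(U_{i_j})$. Note that $C_j$ is a component of $X\setminus\pi^{-1}(o)$.
Moreover $C_j$ is disjoint from $D_l$ for each $l\in\{0,1,2,3\}\setminus\{j\}$.
Indeed, if $i_l=i_j$ then $D_l$ and $D_j$ are different components of the same
set, and if $i_l\ne i_j$ then $S_{i_l}$ is disjoint from $U_{i_j}$. In particular
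$C_1,C_2,C_3$ are distinct, and so no two of them touch.

In the connected set $D_0\cup D_j$, choose a path from $D_0$ to $C_j$ that meets
$C_j$ only at its last vertex. Let $Q_j$ be this path with the last vertex
removed. Then $R=D_0\cup Q_1\cup Q_2\cup Q_3$ is connected, it is disjoint from
$C_1\cup C_2\cup C_3$, and it touches each $C_j$.

{\em Step 2. The branch set of the root.}

Let $Q$ be a shortest path in $X$ from $x$ to $R\cup C_1\cup C_2\cup C_3$. It
meets at most one $C_j$. After renumbering, $Q$ is disjoint from $C_1\cup C_2$.
The set $W=Q\cup R\cup C_3$ is connected and contains $x$. It is disjoint from
$C_1$ and $C_2$ and touches both.

{\em Step 3. The two subtrees.}

Let $j\in\{1,2\}$. An edge with exactly one end in $C_j$ has its other end in
$\pi^{-1}(o)$, and so its end in $C_j$ lies in $\pi^{-1}(o_{i_j})$. Choose
$y_j\in C_j$ with a neighbor in $W$; then $\pi(y_j)=o_{i_j}$. Apply the inductive
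hypothesis to $C_j\to U_{i_j}$ and $y_j$. This gives a model of $B_{k-1}$ in
$C_j$ in which the branch set of the root touches $W$. The other branch sets
avoid $\pi^{-1}(o_{i_j})$, so they do not touch $W$. These two models, together
with $W$, form the required model of $B_k$.
\end{proof}

Now let $\phi:G(\Lambda)\to G(\Gamma)$ be an arbitrary injective homomorphism.
We reduce to the previous situation by passing to pure factors, as Kim and
Koberda do in~\cite{KK2013}. Let $X_\phi$ be the graph whose vertices are the
pairs $(v,p)$, where $v\in V(\Lambda)$ and $p$ is a pure factor of $\phi(v)$. Two
pairs $(v,p)$ and $(v',p')$ are adjacent when $p$ and $p'$ do not commute. By
Lemma~\ref{lem:pure} (1), the projection $\pi(v,p)=v$ is a map of graphs
$X_\phi\to\Lambda$. The rule $\psi(v,p)=p$ defines a homomorphism
$\psi:G(X_\phi)\to G(\Gamma)$ with $\psi\circ\pi^*=\phi$. Hence $\pi^*$ is
injective.

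To return from $X_\phi$ to $\Gamma$, we associate to each connected set
$C\subseteq V(X_\phi)$ the type $\beta(C)\subseteq V(\Gamma)$ of the parabolic
subgroup $\Pc(\psi(C))$.

\begin{lemma}\label{lem:beta}
Let $C$ and $C'$ be connected subsets of $V(X_\phi)$.
\begin{enumerate}
\item
If $C\subseteq C'$, then $\beta(C)\subseteq\beta(C')$.
\item
$\beta(C)$ is connected.
\item
If $C$ and $C'$ do not touch and $|C'|\ge2$, then $\beta(C)$ and $\beta(C')$ do
not touch.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Pc(\psi(C))\le\Pc(\psi(C'))$.

(2) Composing $\psi$ with an inner automorphism does not change $\beta$, so we
may assume that $\Pc(\psi(C))=G(\beta(C))$. This group is nontrivial. Suppose
that $\beta(C)$ is the union of nonempty sets $S$ and $S'$ that do not touch. By
Lemma~\ref{lem:pure} (2), each element of $\psi(C)$ lies in $G(S)$ or in $G(S')$.
Adjacent vertices of $C$ have noncommuting images, which must lie in the same
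factor. Since $C$ is connected, all of $\psi(C)$ lies in one factor. This
contradicts the minimality of $\Pc(\psi(C))$.

(3) Let $p\in\psi(C)$. We claim that $p$ centralizes $\Pc(\psi(C'))$. To prove
this, we may conjugate so that $p$ is cyclically reduced, with connected support
$S$. Its centralizer is $\langle r\rangle\times G(S^\perp)$ with $r\in G(S)$, and
this centralizer contains $\psi(C')$. By Lemma~\ref{lem:pure} (2), each
$q\in\psi(C')$ lies in $\langle r\rangle$ or in $G(S^\perp)$. In the first case
$q$ would commute with all of $\psi(C')$, which is impossible because each vertex
of $C'$ has a neighbor in $C'$. So $\psi(C')\subseteq G(S^\perp)$. Hence
$\Pc(\psi(C'))\le G(S^\perp)$, and the claim follows.

Now conjugate so that $\Pc(\psi(C'))=G(W)$, where $W=\beta(C')$. This group is
not abelian, and $W$ is connected by (2). So each vertex of $W$ has a neighbor in
$W$. By the claim, each $p\in\psi(C)$ commutes with every $w\in W$. By
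Theorem~\ref{thm:centralizer}, the support of $p$ contains no neighbor of any
$w\in W$, and therefore it is contained in $W^\perp$. Thus
$\psi(C)\subseteq G(W^\perp)$, and $\beta(C)\subseteq W^\perp$.
\end{proof}

\begin{lemma}\label{lem:subdivide}
Let $T$ be a tree with at least one edge, and let $T'$ be obtained by replacing
each edge of $T$ with a path of length 4. If $T'$ is an induced minor of
$X_\phi$, then $T$ is an induced minor of $\Gamma$.
\end{lemma}

\begin{proof}
Fix a model $(W_s)$ of $T'$ in $X_\phi$. For a connected set $J\subseteq V(T')$,
write $\beta(J)$ for $\beta(\bigcup_{s\in J}W_s)$. For $t\in V(T)$, let
$N_t=\beta(J_t)$, where $J_t$ consists of $t$ and its neighbors in $T'$. For
$e\in E(T)$, let $Z_e=\beta(J_e)$, where $J_e$ consists of the three new vertices
on $e$. Each of the sets $J_t$ and $J_e$ has at least two vertices. Two of them
touch in $T'$ only if they are $J_t$ and $J_e$ for an end $t$ of $e$, and in that
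case they share a vertex.

By Lemma~\ref{lem:beta}, the sets $N_t$ and $Z_e$ are connected, $N_t$ intersects
$Z_e$ when $t\in e$, and no other two of them touch. For $e=\{t,t'\}$, take a
shortest path in $Z_e$ from $N_t$ to $N_{t'}$, and let $Q_e$ be the set of its
interior vertices. As $N_t$ and $N_{t'}$ do not touch, $Q_e$ is nonempty. It is
connected, it is disjoint from $N_t\cup N_{t'}$, and it touches both of these
sets. Adding each $Q_e$ to one of its two sets $N_t,N_{t'}$ gives a model of $T$
in $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $G(\Lambda)$ embeds into $G(\Gamma)$ and that $B_{12k}$ is an
induced minor of $\Lambda$, where $k\ge1$. Then $B_k$ is an induced minor of
$\Gamma$.
\end{theorem}

\begin{proof}
In $B_{12k}$, merge each non-leaf vertex whose depth is divisible by 3 with its
children and grandchildren. The result is a tree of height $4k$ in which every
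non-leaf vertex has eight children, and this tree contains $M_{4k}$. By
Theorem~\ref{thm:kim}, there is an injective homomorphism
$\phi:G(M_{4k})\to G(\Gamma)$.

The map $\pi:X_\phi\to M_{4k}$ induces an injective homomorphism, so $X_\phi$ has
a faithful component by Lemma~\ref{lem:faithful}. This component maps onto the
vertex set of $M_{4k}$, and Lemma~\ref{lem:binary} provides a model of $B_{4k}$
in it. The tree obtained from $B_k$ by replacing each edge with a path of length
4 is a subtree of $B_{4k}$. Now apply Lemma~\ref{lem:subdivide}.
\end{proof}

The next corollary completes the proof of Theorem A and answers
Question~\ref{que:paths}.

\begin{corollary}\label{cor:universal}
\begin{enumerate}
\item
A family $\FF$ of graphs is universal if and only if every tree is an induced
minor of some member of $\FF$.
\item
A family of forests is universal if and only if its members have unbounded
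pathwidth. No family of graphs of bounded pathwidth is universal.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Every right-angled Artin group embeds into $G(T)$ for some tree
$T$~\cite{KK2015}. So the condition is sufficient by Theorem~\ref{thm:kim}.
Conversely, let $\FF$ be universal. Applying Theorem~\ref{thm:main} with
$\Lambda=B_{12k}$, we see that each $B_k$ is an induced minor of a member of
$\FF$. Every tree is an induced minor of some $B_k$.

(2) A family has unbounded pathwidth if and only if every tree is a minor of one
of its members~\cite{RS1983}. Induced minors are minors, and a tree that is a
minor of a forest is an induced minor of it.
\end{proof}

\section{Asteroidal Triples and Diagram Groups}\label{sec:diagram}

Three vertices of a graph form an {\em asteroidal triple} if any two of them lie
in a connected set that does not touch the third.

\begin{lemma}\label{lem:comparability}
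If $\overline\Gamma$ is a comparability graph, then $\Gamma$ has no asteroidal
triple. This applies in particular to the intersection graph of a family of
intervals.
\end{lemma}

\begin{proof}
The vertices of an asteroidal triple of $\Gamma$ are pairwise comparable, say
$a<b<d$. Consider a path in $\Gamma$ from $a$ to $d$ that does not touch $b$. All
its vertices are comparable with $b$ and different from $b$. So it has adjacent
vertices $y,z$ with $y<b<z$. Then $y$ and $z$ are comparable, a contradiction.
For intervals, use the order in which one interval is smaller than another if it
lies entirely to the left of it.
\end{proof}

Lee and Lee~\cite{LL2018} used a separation argument of this kind to keep
$T_{2,2,2}$ out of the complements of the extension graphs of $\overline{P_n}$.
With Lemma~\ref{lem:seven}, it becomes an obstruction to arbitrary embeddings.

\begin{theorem}\label{thm:asteroidal}
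Let $S_1,\ldots,S_7$ be connected subsets of $V(\Lambda)$ with a common vertex.
Assume that for any three distinct indices $i,j,l$, some vertex of $S_i$ does not
touch $S_j\cup S_l$. If $G(\Lambda)$ embeds into $G(\Gamma)$, then $\Gamma$ has an
asteroidal triple.
\end{theorem}

\begin{proof}
Let $\phi$ be an embedding, and apply Lemma~\ref{lem:seven} to
$\pi:X_\phi\to\Lambda$. In the contraction $Y$, some vertex $(i_0,C_0)$ has three
distinct neighbors $(i_j,C_j)$, $j=1,2,3$. Recall that $\pi(C_j)=S_{i_j}$, and
that $\pi$ takes touching sets to touching sets. We first find an asteroidal
triple in $X_\phi$.

{\em Case 1. Two of $C_1,C_2,C_3$ touch, say $C_1$ and $C_2$.}

Then $i_0,i_1,i_2$ are distinct. For $\{j,l,m\}=\{0,1,2\}$, choose $z_j\in C_j$
such that $\pi(z_j)$ does not touch $S_{i_l}\cup S_{i_m}$. The set
$Z_j=C_l\cup C_m$ is connected, contains $z_l$ and $z_m$, and does not touch
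$z_j$.

{\em Case 2. No two of $C_1,C_2,C_3$ touch.}

For $\{j,l,m\}=\{1,2,3\}$, choose $z_j\in C_j$ such that $\pi(z_j)$ does not
touch $S_{i_0}$; this is possible since $i_j\ne i_0$. The set
$Z_j=C_0\cup C_l\cup C_m$ is connected, contains $z_l$ and $z_m$, and does not
touch $z_j$.

In both cases the three vertices $z_j$ are distinct, so $|Z_j|\ge2$. Choose
$a_j\in\beta(\{z_j\})$. By Lemma~\ref{lem:beta}, the set $\beta(Z_j)$ is
connected, contains $a_l$ and $a_m$, and does not touch $a_j$. So the three
vertices $a_j$ form an asteroidal triple in $\Gamma$.
\end{proof}

Together with Lemma~\ref{lem:comparability}, the following corollary proves
Theorem B (1).

\begin{corollary}\label{cor:spiders}
If $G(T_{2,2,2,2,2,2,2})$ or $G(T_{8,8,8,8})$ embeds into $G(\Gamma)$, then
$\Gamma$ has an asteroidal triple.
\end{corollary}

\begin{proof}
For the first tree, let $S_i$ be the $i$-th leg, including the center. Its leaf
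touches no other $S_j$, so Theorem~\ref{thm:asteroidal} applies.

For the second tree, we describe a subtree containing the center by the four
depths to which it enters the legs. The following choice is modelled on the
scrambling sets of orders in~\cite{spencer1971}:
\begin{gather*}
S_1=(8,0,0,0),\quad S_2=(0,8,0,0),\quad S_3=(0,0,8,0),\quad S_4=(0,0,0,8),\\
S_5=(6,2,4,4),\quad S_6=(4,4,6,2),\quad S_7=(2,6,2,6).
\end{gather*}
All entries are even. So it is enough to find, for distinct $i,j,l$, a coordinate
in which $S_i$ is strictly larger than both $S_j$ and $S_l$. For $i\le4$, take the
$i$-th coordinate. Let $i\ge5$. If $j,l\le4$, take a coordinate other than $j$ and
$l$. If $j\ge5$ and $l\le4$, then $S_i$ exceeds $S_j$ in two coordinates, and we
take one of these that is different from $l$. If $j,l\ge5$, take the first, third
or second coordinate according as $i=5$, $6$ or $7$.
\end{proof}

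We turn to diagram groups, for which we refer to~\cite{genevois2025}. Only the
following structure theorem of Guba and Sapir is needed. Here $F$ denotes
Thompson's group, which has no free subgroup of rank 2~\cite{BS1985}.

\begin{theorem}[\cite{GS2006a,GS2006b}]\label{thm:gubasapir}
Every countable diagram group embeds into a semidirect product $G(I)\rtimes F$,
where $I$ is the intersection graph of a countable family of open intervals.
\end{theorem}

A finitely generated subgroup of any diagram group lies in a countable diagram
group, since finitely many diagrams involve only finitely many letters and
relations. We can now prove Theorem B (2), which gives the negative answer to
Question~\ref{que:diagram}.

\begin{theorem}\label{thm:diagram}
Let $T=T_{4,4,4,4,4,4,4,1}$. Then no subgroup of finite index in $G(T)$ embeds
into a diagram group.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kim}, the $m$-th powers of the vertices generate a copy of
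$G(T)$ for each $m\ge1$. So each subgroup of finite index contains a copy of
$G(T)$, and it suffices to treat $G(T)$ itself. If $G(T)$ embeds into a diagram
group, then we may assume that $G(T)\le G(I)\rtimes F$, by
Theorem~\ref{thm:gubasapir}.

Partition the 30 vertices of $T$ into 15 pairs of adjacent vertices: the center
is paired with the leaf of the short leg, and the four other vertices of each
long leg form two pairs. These pairs are the branch sets of a model of
$H=T_{2,2,2,2,2,2,2}$ in $T$.

For each pair $W$, the group $G(W)$ is free of rank 2, so its projection to $F$
is not injective. Hence $G(W)\cap G(I)$ is a nontrivial normal subgroup of
$G(W)$. By Lemma~\ref{lem:normal} (1), it contains a contraction element of $W$.
By Theorem~\ref{thm:kim}, these 15 contraction elements generate a copy of $G(H)$
inside $G(I)$. This copy lies in $G(I_0)$ for some finite induced subgraph $I_0$
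of $I$. Then $I_0$ has an asteroidal triple by Corollary~\ref{cor:spiders},
contrary to Lemma~\ref{lem:comparability}.
\end{proof}

Pure planar braid groups are diagram groups~\cite{genevois2025}, and they have
finite index in the planar braid groups, also known as twin groups. So $G(T)$
does not embed into any twin group either.

We do not know the least number of colors for which Lemma~\ref{lem:fano} holds.
The first undecided case is the following.

\begin{question}\label{que:four}
Is there a map of graphs $\pi:X\to K_4$, with $X$ of maximum degree at most 2,
such that $\pi^*$ is injective?
\end{question}

If there is none, then the proofs of Lemma~\ref{lem:seven} and
Theorem~\ref{thm:asteroidal} work with four sets instead of seven. The subtrees
$(4,0,0)$, $(0,4,0)$, $(0,0,4)$ and $(2,2,2)$ of $T_{4,4,4}$ would then show that
$G(T_{4,4,4})$ embeds into no $G(P_n)$. Thus a negative answer to
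Question~\ref{que:four} would prove the conjecture of Lee and Lee for three legs.

\end{document}
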